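\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\title{Vanishing viscosity limits of homogeneous solutions of stationary Navier-Stokes equations: classification with swirl, and a question of Li, Li and Yan}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the vanishing viscosity limits of $(-1)$-homogeneous axisymmetric solutions of the three dimensional stationary Navier-Stokes equations on the unit sphere minus the poles, and on any latitude band. The swirl is arbitrary and no nondegeneracy is assumed. A limit has at most two transition layers, and an explicit rule decides across which of them the swirl can jump. Every profile on our list is attained. Li, Li and Yan asked whether weak $L^2$ convergence of $(-1)$-homogeneous solutions to a smooth Euler solution implies smooth convergence. For axisymmetric solutions we prove that it does if and only if the radial velocity of the limit is negative wherever its polar velocity vanishes. Without symmetry the answer is negative for every Euler solution, near any point where its tangential velocity is nonzero: even strong $L^2$ convergence can fail on every open subset.
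\end{abstract}

\section{Introduction}\label{sec1}

This paper concerns the limit $\nu\to0^+$ in the three dimensional stationary Navier-Stokes equations
\begin{equation}\label{NS}
 -\nu\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \dive u=0,
\end{equation}
whose formal limit is the Euler system
\begin{equation}\label{Euler}
 v\cdot\nabla v+\nabla q=0,\qquad \dive v=0.
\end{equation}
All solutions considered are $(-1)$-homogeneous: the velocity is homogeneous of degree $-1$ and the pressure of degree $-2$. By a solution on an open set $\Omega\subset\bS^2$ we mean a smooth solution of this kind in the cone over $\Omega$.

The only nonzero solutions of (\ref{NS}) on $\bS^2$ are those of Landau \cite{Landau}. This is due to Tian and Xin \cite{TX} under axisymmetry and to \v{S}ver\'ak \cite{Sverak} in general. Li, Li and Yan \cite{LLY1,LLY2,LLY3} classified the axisymmetric no-swirl solutions on $\bS^2\setminus\{S,N\}$, where $S$ and $N$ are the poles, and constructed solutions with small swirl near them. See the survey \cite{LY}, and \cite{Yan1,Yan2} for recent results near a singular ray.

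The vanishing viscosity limit of the no-swirl solutions was studied by Li, Li and Yan in \cite{LLY}, which is the starting point of our work. They showed that a transition layer can form on any latitude circle, and that weak convergence to a nondegenerate Euler solution implies smooth convergence. Flows with swirl around a vortex line over a wall go back to Goldshtik \cite{G} and Serrin \cite{Serrin}. For that boundary value problem, Katsaounis, Mousikou and Tzavaras \cite{KMT} proved convergence to Euler solutions under conditions on the data. A conical jet separating two regions of constant circulation appears in the asymptotic studies of Paull \cite{Paull} and of Shtern and Hussain \cite{SH}.

Let $(r,\theta,\phi)$ be spherical coordinates, write $u=u_re_r+u_\theta e_\theta+u_\phi e_\phi$, and let a prime denote differentiation in $x=\cos\theta$. Fix $I=(a,b)$ with $-1\le a<b\le1$. For $E\subset I$ put $\bS_E=\bS^2\cap\{\cos\theta\in E\}$, so that $\bS_{(-1,1)}=\bS^2\setminus\{S,N\}$. In terms of
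\[
 U=u_\theta\sin\theta,\qquad W=u_\phi\sin\theta,
\]
the axisymmetric solutions of (\ref{NS}) on $\bS_I$ are given by the solutions on $I$ of
\begin{equation}\label{sys}
\left\{
\begin{aligned}
 &\nu(1-x^2)U'+2\nu xU+\tfrac12U^2=F,\\
 &\nu(1-x^2)W''+UW'=0,\\
 &(1-x^2)F'''=-(W^2)',
\end{aligned}\right.
\end{equation}
through the formulas (see \cite{Serrin,LLY1} and Section \ref{sec2})
\begin{equation}\label{up}
 u_r=U',\qquad p=\nu U'-\frac12F''-\frac{U^2+W^2}{2(1-x^2)}.
\end{equation}
When $W=0$, $F$ is a quadratic (a polynomial of degree at most two), and (\ref{sys}) is the Riccati equation treated in \cite{LLY}. In general $F$ is coupled to the swirl.

For (\ref{Euler}) we put $\nu=0$ and write $(V,\Gamma)$ for $(U,W)$. Then $(\Gamma^2)'$ vanishes on $\{V\ne0\}$ and in the interior of $\{V=0\}$. So $\Gamma$ is constant and $\frac12V^2$ is a quadratic. Since $V$ is smooth, either it has no zero in $I$, or
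\begin{equation}\label{lin}
 V=\kappa(z-x)\qquad\text{for some } z\in I,\ \kappa\in\mathbb{R}.
\end{equation}

Throughout, $K$ denotes a compact subset of $I$, and $J$ a nonempty open interval with $\bar J\subset I$. Our first result extends \cite[Theorem 1.1(i)]{LLY} to solutions with swirl.

\begin{thm}\label{thm1}
There is a constant $C$, depending only on $I$, $J$ and $K$, such that for every $\nu>0$ and every solution of (\ref{sys}) on $I$,
\[
 \sup_K\big(|U|+|W|\big)+\|F\|_{C^2(K)}^{1/2}\le C\big(\|U\|_{L^2(J)}+\|W\|_{L^2(J)}+\nu\big).
\]
\end{thm}

We now list the possible limits. Write $s_+=\max\{s,0\}$.

\medskip
\noindent\textbf{Simple profiles.} Let $P$ be a quadratic, $\xi\in I$ and $\Gamma_\pm\in\mathbb{R}$, and suppose that
\begin{equation}\label{simple}
 F_*:=P-\frac{\Gamma_+^2-\Gamma_-^2}{2(1-\xi^2)}(x-\xi)_+^2\ge0\quad\text{on }I.
\end{equation}
The corresponding simple profile is
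\[
 (V,\Gamma)=\big(\pm\sqrt{2F_*},\ \Gamma_\pm\big)\qquad\text{for }\pm(x-\xi)>0.
\]
We also count as simple the pairs with $\Gamma$ constant and $V=\sqrt{2P}$ or $V=-\sqrt{2P}$ on all of $I$, where $F_*:=P\ge0$.

\medskip
\noindent\textbf{Double profiles.} Let $\kappa>0$ and $a\le\xi_1<z<\xi_2\le b$, let $\Gamma_1\le\Gamma_0\le\Gamma_2$ or $\Gamma_1\ge\Gamma_0\ge\Gamma_2$, and suppose that
\begin{equation}\label{double}
 F_*:=\frac{\kappa^2}{2}(x-z)^2-\frac{\Gamma_1^2-\Gamma_0^2}{2(1-\xi_1^2)}(\xi_1-x)_+^2-\frac{\Gamma_2^2-\Gamma_0^2}{2(1-\xi_2^2)}(x-\xi_2)_+^2\ge0\quad\text{on }I.
\end{equation}
If $\xi_i$ is an endpoint of $I$, we take $\Gamma_i=\Gamma_0$ and omit the corresponding term. Suppose also that
\begin{equation}\label{rule}
 D\ge0\ \text{ if }\Gamma_1\ne\Gamma_0,\qquad D\le0\ \text{ if }\Gamma_2\ne\Gamma_0,\qquad\text{where }D:=\int_{\xi_1}^{\xi_2}\frac{z-x}{1-x^2}\,dx.
\end{equation}
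(In both cases $D$ is defined in $[-\infty,\infty]$.) The corresponding double profile is
\[
 (V,\Gamma)=\begin{cases}
 (-\sqrt{2F_*},\ \Gamma_1), & a<x<\xi_1,\\
 (\kappa(z-x),\ \Gamma_0), & \xi_1<x<\xi_2,\\
 (\sqrt{2F_*},\ \Gamma_2), & \xi_2<x<b.
 \end{cases}
\]

We call those of $\xi,\xi_1,\xi_2$ which lie in $I$ the \emph{layer points}. Away from them, wherever $V$ is smooth, (\ref{up}) with $\nu=0$ and $F=F_*$ turns a profile into a solution $(v,q)$ of (\ref{Euler}). Our main result is that these profiles are exactly the vanishing viscosity limits.

\begin{thm}\label{thm2}
(i) Let $\nu_k\to0^+$, and let $(u_k,p_k)$ be axisymmetric solutions of (\ref{NS}) on $\bS_I$ with $\nu=\nu_k$. Assume that $(U_k,W_k)$ is bounded in $L^2(J)$ for some $J$. Then a subsequence of $(U_k,W_k)$ converges to a simple or a double profile $(V,\Gamma)$, in $L^2_{loc}(I)$ and locally uniformly away from the layer points. For every $m$, $(u_k,p_k)\to(v,q)$ in $C^m_{loc}$ away from the layer points and, if the profile is simple, from the zeros of $V$.

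(ii) Conversely, let $(V,\Gamma)$ be any simple or double profile. For all small $\nu>0$ there are axisymmetric solutions of (\ref{NS}) on $\bS_I$ such that $(U_\nu,W_\nu)\to(V,\Gamma)$ in $L^2_{loc}(I)$ as $\nu\to0^+$. They can be taken without swirl if $\Gamma\equiv0$.
\end{thm}

\begin{rmk}
The bound in (i) is only a normalization. Let $M_k=\|U_k\|_{L^2(J)}+\|W_k\|_{L^2(J)}$. Then $(u_k/M_k,p_k/M_k^2)$ solves (\ref{NS}) with viscosity $\nu_k/M_k$. So (i) describes every sequence with $M_k/\nu_k\to\infty$, and the resulting profile is not zero.
\end{rmk}

\begin{rmk}
Limits with two interior layers appear to be new even without swirl. In that case (\ref{rule}) is void, so layers can be placed on any two latitude circles. Such limits are excluded in \cite[Theorem 1.8]{LLY} by the hypothesis that the quadratics $F_k$ are nonnegative. An example with swirl on $I=(-1,1)$ is
\[
 \kappa=1,\quad z=\Gamma_0=0,\quad \xi_1=\Gamma_1=-\tfrac12,\quad \xi_2=\Gamma_2=\tfrac12,\qquad F_*=\tfrac12x^2-\tfrac16\big(|x|-\tfrac12\big)_+^2.
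\]
If $\xi_2$ alone is moved, (\ref{rule}) fails and the pair is no longer a limit.
\end{rmk}

For nondegenerate simple profiles we have a quantitative statement. Let $\mathcal O$ be the six dimensional open set of all $c=(P,\Gamma_-,\Gamma_+,\xi)$ for which $F_*$ in (\ref{simple}) is positive on $\bar I$. Let $(v_c,q_c)$ be the corresponding piecewise smooth Euler solution, and put
\[
 T(x)=\tanh\frac{\sqrt{2F_*(\xi)}\,(x-\xi)}{2\nu(1-\xi^2)},\qquad I_\epsilon=\big\{x\in I: \operatorname{dist}(x,\{a,\xi,b\})\ge\epsilon\big\}.
\]

\begin{thm}\label{thm3}
Let $\mathcal K\subset\mathcal O$ be compact. There are $\nu_0>0$ and axisymmetric solutions $(u_\nu(c),p_\nu(c))$ of (\ref{NS}) on $\bS_I$, depending continuously on $(c,\nu)\in\mathcal K\times(0,\nu_0]$ in every $C^m_{loc}$, such that $U(\xi)=0$, $W(a+)=\Gamma_-$, $W(b-)=\Gamma_+$, and
\begin{gather}
 \big\|U-\sqrt{2F_*}\,T\big\|_{L^\infty(I)}+\Big\|W-\frac{\Gamma_++\Gamma_-}{2}-\frac{\Gamma_+-\Gamma_-}{2}\,T\Big\|_{L^\infty(I)}\le C(\mathcal K)\,\nu,\label{est1}\\
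 \|(u_\nu(c),p_\nu(c))-(v_c,q_c)\|_{C^m(\bS_{I_\epsilon})}\le C(\mathcal K,m,\epsilon)\,\nu\qquad\text{for all }m\ge0,\ \epsilon>0.\label{est2}
\end{gather}
\end{thm}

The case $I=(-1,1)$, $\Gamma_\pm=0$ of (\ref{est2}) is the estimate of \cite[Theorem 1.3(ii)]{LLY}. In that case \cite[Theorem 1.9]{LLY} describes the layer by a patched profile with error $O(\nu|\ln\nu|^2)$. The product profile in (\ref{est1}) removes the logarithms.

We turn to the following question.

\medskip
\noindent\textbf{Question} (\cite[Question 1]{LLY}). Suppose that solutions $(u_k,p_k)$ of (\ref{NS}) on $\Omega\subset\bS^2$, with $\nu_k\to0^+$, satisfy $u_k\rightharpoonup v$ in $L^2(\Omega)$ for a solution $(v,q)$ of (\ref{Euler}) on $\Omega$. Must $(u_k,p_k)\to(v,q)$ in $C^m_{loc}(\Omega)$ for all $m$?
\medskip

By \cite[Theorem 1.2]{LLY} this is so for axisymmetric no-swirl solutions when the quadratic $\frac12V^2$ is positive on $[-1,1]$. We find the exact condition in the axisymmetric class.

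\begin{thm}\label{thm4}
Let $(v,q)$ be an axisymmetric solution of (\ref{Euler}) on $\bS_I$.

(i) Suppose that $v_r<0$ at every zero of $v_\theta$. Let $\nu_k\to0^+$, and let $(u_k,p_k)$ be axisymmetric solutions of (\ref{NS}) on $\bS_I$ with $(U_k,W_k)\rightharpoonup(V,\Gamma)$ in $L^2_{loc}(I)$. Then for all $J$, $K$ and $m$ there is $C$, independent of $k$, such that
\[
 \|(u_k,p_k)-(v,q)\|_{C^m(\bS_K)}\le C\big(\nu_k+\|U_k-V\|_{L^2(J)}+\|W_k-\Gamma\|_{L^2(J)}\big)\longrightarrow0.
\]

(ii) Otherwise there are axisymmetric solutions $(u_\nu,p_\nu)$ of (\ref{NS}) on $\bS_I$, with $W_\nu\equiv\Gamma$, such that as $\nu\to0^+$, $u_\nu$ converges to $v$ weakly in $L^2_{loc}$ but not in $C^0_{loc}$.
\end{thm}

For instance, the line sink $v=-(x_1,x_2,0)/(x_1^2+x_2^2)$ on $\bS^2\setminus\{S,N\}$ falls under (i), and the line source $-v$ under (ii). The $L^2(J)$ terms in (i) cannot be dropped, since the parameters of $u_k$ may converge arbitrarily slowly.

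Without symmetry the answer is negative in a much stronger sense.

\begin{thm}\label{thm5}
Let $0<\theta_1<\theta_2<\pi$, $0<\phi_0<\pi$, $A=\bS^2\cap\{\theta_1<\theta<\theta_2\}$ and $\Omega=A\cap\{|\phi|<\phi_0\}$. Let $(v,q)$ be any solution of (\ref{Euler}) on a neighborhood of $\bar\Omega$ with $v_\theta\ne0$ on $\bar\Omega$. Then there are $\nu_k\to0^+$ and uniformly bounded solutions $(u_k,p_k)$ of (\ref{NS}) on $\Omega$ such that
\[
 (u_{k,\theta},u_{k,\phi},p_k)\to(v_\theta,v_\phi,q)\ \text{ uniformly on }\Omega,\qquad u_{k,r}\rightharpoonup v_r\ \text{ in }L^2(\Omega),
\]
while
\[
 \liminf_{k\to\infty}\|u_{k,r}-v_r\|_{L^2(O)}>0\qquad\text{for every nonempty open }O\subset\Omega.
\]
If $v$ is axisymmetric, the same holds with $\Omega=A$.
\end{thm}

\begin{rmk}
The last assertion shows that the axisymmetry of $u_k$ cannot be removed from \cite[Theorem 1.2]{LLY}, for any of the limits and bands considered there. After a rotation, Theorem \ref{thm5} applies near any point where the tangential part of $v$ is not zero. If that part vanishes on an open set, then $v=0$ there and Theorem \ref{thm4}(ii) applies. So for every $v$ the Question has a negative answer near each point of a dense open set. We do not decide whether Theorem \ref{thm4}(i) has a counterpart for nonsymmetric sequences on a band containing a zero of $v_\theta$.
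\end{rmk}

The paper is arranged as follows. Section \ref{sec2} contains the proof of Theorem \ref{thm1} and some lemmas. Theorem \ref{thm2}(i) and Theorem \ref{thm4} are proved in Section \ref{sec3}. In Section \ref{sec4} we prove Theorem \ref{thm3}, and Theorem \ref{thm2}(ii) for simple profiles. Double profiles are constructed in Section \ref{sec5}. Theorem \ref{thm5} is proved in Section \ref{sec6}.

\section{Preliminary}\label{sec2}

On $\bS^2$ write $u=\bu+fe_r$ with $\bu$ tangential, and put $\omega=\curl\bu$ and $B=p+\frac12|\bu|^2-\nu f$. By \cite[equations (3)]{Sverak}, rescaled to viscosity $\nu$, (\ref{NS}) is equivalent to
\[
 -\nu\Delta_H\bu+\nabla_{\bu}\bu+\nabla(p-2\nu f)=0,\quad -\nu\Delta f+\bu\cdot\nabla f-f^2-|\bu|^2-2p=0,\quad \dive\bu=-f.
\]
Here all operators are those of $\bS^2$, $\Delta_H\bu=\nabla\dive\bu+\nabla^\perp\omega$ and $\nabla^\perp=e_r\times\nabla$. Since $\nabla_{\bu}\bu=\frac12\nabla|\bu|^2+\omega\,e_r\times\bu$, this reads
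\begin{equation}\label{sph}
 \dive\bu=-f,\qquad \nabla^\perp B=\omega\bu-\nu\nabla\omega,\qquad \dive(f\bu-\nu\nabla f)=2\nu f+2B.
\end{equation}
The case $\nu=0$ is (\ref{Euler}). For axisymmetric solutions $f=U'$ and $\omega=-W'$. If $F$ is defined by the first line of (\ref{sys}), the last equation of (\ref{sph}) says $2B=-F''$, and the two components of the middle one are the other lines of (\ref{sys}). This gives (\ref{sys}) and (\ref{up}).

System (\ref{sys}) is invariant under $W\mapsto-W$ and under the reflection $(U,W,F)(x)\mapsto(-U,W,F)(-x)$. With
\[
 Z=\frac{U}{1-x^2},\qquad Q=\frac{2F}{(1-x^2)^2},
\]
its first two lines become
\begin{equation}\label{ric}
 2\nu Z'+Z^2=Q,\qquad \nu W''+ZW'=0.
\end{equation}
In particular $W$ is monotone. For $\varphi\in C_c^\infty(I)$,
\begin{equation}\label{pos}
 \int Q\varphi^2=\int\big(Z^2\varphi^2-4\nu Z\varphi\varphi'\big)\ge-4\nu^2\int(\varphi')^2.
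\end{equation}
Below, $C$ and $\gamma$ denote large and small positive constants which may change from line to line.

\begin{lem}\label{lem1}
Let $2\nu Z'+Z^2=Q$ on an interval, and let $\lambda>0$.

(i) If $Q\le\lambda^2$ on $[x-d,x+d]$, then $|Z(x)|\le\lambda+2\nu/d$.

(ii) If $Q\ge\lambda^2$ and $\pm Z(\alpha)\ge0$, then $\pm Z(x)\ge\lambda\tanh\frac{\lambda|x-\alpha|}{2\nu}$ for $\pm(x-\alpha)\ge0$.

(iii) Let $2\nu_kZ_k'+Z_k^2=Q_k$ on an open interval $I'\subset I$, where $\nu_k\to0^+$ and $Q_k\to Q>0$ locally uniformly. Then there is $\xi\in\overline{I'}$ such that, along a subsequence, $Z_k\to\sgn(x-\xi)\sqrt Q$ locally uniformly in $I'\setminus\{\xi\}$. If $Z_k(y_k)=0$ and $y_k\to y\in I'$, then $\xi=y$.
\end{lem}

\begin{proof}
The function $Y(s)=\lambda+2\nu/(s-x+d)$ satisfies $2\nu Y'+Y^2\ge\lambda^2$ and is infinite at $s=x-d$. So $Z(x)\le Y(x)$ by comparison, and (i) follows by reflection. Part (ii) is comparison with the solution of $2\nu Y'+Y^2=\lambda^2$, $Y(\alpha)=0$. For (iii), take compact intervals $I_k$ exhausting $I'$ on which $Q_k>0$. By (ii) there is $\xi_k\in I_k$ such that $(x-\xi_k)Z_k\ge0$ on $I_k$. Pass to a subsequence with $\xi_k\to\xi$, and apply (i) and (ii) on short intervals not containing $\xi$.
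\end{proof}

\noindent\emph{Proof of Theorem \ref{thm1}}:
Let $M=\|U\|_{L^2(J)}+\|W\|_{L^2(J)}+\nu$, let $J'$ be the middle third of $J$, and let $x_0$ be its center. By monotonicity $|W|\le CM$ on $J'$, and the total variation of $W^2$ on $J'$ is at most $CM^2$. By the last line of (\ref{sys}), $F$ differs on $J'$ from its second order Taylor polynomial at $x_0$ by at most $CM^2$. By the first line, $|\int F\varphi|\le C_\varphi M^2$ for $\varphi\in C_c^\infty(J')$. Using three test functions dual to $1$, $x-x_0$, $(x-x_0)^2$, we obtain
\[
 |F(x_0)|+|F'(x_0)|+|F''(x_0)|\le CM^2.
\]

Let $K'\subset I$ be a compact interval whose interior contains $K\cup\bar J$, and let $x\in K'$. On the way from $x_0$ to $x$, the total decrease of $W^2$ is at most $W^2(x_0)$, since $W$ is monotone, and the total increase is at least $W^2(x)-W^2(x_0)$. Hence
\[
 F''(x)=F''(x_0)-\int_{x_0}^x\frac{(W^2)'}{1-s^2}\,ds\le CM^2-W^2(x).
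\]
So $F\le CM^2-g$ on $K'$, where $g(x)=\int_{x_0}^x(x-s)W^2(s)\,ds\ge0$. Take $\varphi$ in (\ref{pos}) supported in $K'$ and positive in its interior. This gives $\int g\varphi^2\le CM^2$. Thus the $L^2$ norm of $W$ is at most $CM$ on compact subsets of the interior of $K'$, and by monotonicity the same holds for its supremum. The last line of (\ref{sys}) now bounds $F$ in $C^2$ by $CM^2$ on such sets, and Lemma \ref{lem1}(i) bounds $U$.
\qed

\medskip
The next lemma uses the concentration argument for self-similar viscous limits of \cite{Tz}, which was applied to swirling flows in \cite{KMT}.

\begin{lem}\label{lem2}
Let $(U_k,W_k)$ be locally uniformly bounded solutions of (\ref{sys}) on $I$ with $\nu_k\to0^+$ and $U_k\to V$ almost everywhere. Let $\Phi$ be a primitive of $V/(1-x^2)$. If $x_0\in I$ and $\Phi(x_0)>\inf_I\Phi$, then $|W_k'|\le Ce^{-\gamma/\nu_k}$ in a neighborhood of $x_0$.
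\end{lem}

\begin{proof}
Let $\Phi(y)<\Phi(x_0)$. By the mean value theorem there are points $y_k$ in a small fixed neighborhood of $y$ with $|W_k'(y_k)|\le C$. By (\ref{ric}),
$W_k'(x)=W_k'(y_k)\exp(-\nu_k^{-1}\int_{y_k}^xZ_k)$.
For $x$ near $x_0$ and $k$ large the integral is at least $\gamma$.
\end{proof}

Call a sequence of functions \emph{negligible} if each of its derivatives, including that of order zero, is $O(e^{-\gamma/\nu_k})$ on each compact subset of $I$. We note that for any $\kappa$ and $z$, (\ref{sys}) is solved by a constant $W$ together with
\begin{equation}\label{exact}
 U=\kappa(z-x),\qquad F=F^{\kappa,z}:=\big(\tfrac12\kappa^2-\nu\kappa\big)(x-z)^2-\nu\kappa(1-z^2).
\end{equation}

\begin{lem}\label{lem3}
Let $(V,\Gamma)$ be a smooth Euler solution on $I$ with $V'<0$ at every zero of $V$. Let solutions $(U_k,W_k)$ of (\ref{sys}), with $\nu_k\to0^+$, converge to it locally uniformly. Then there are constants $\bar W_k\to\Gamma$ and quadratics $P_k\to\frac12V^2$ such that $W_k-\bar W_k$ and $F_k-P_k$ are negligible. Moreover:

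(i) If $\pm V>0$ on $I$, then $U_k=\pm\sqrt{2P_k}+O(\nu_k)$ in $C^m_{loc}(I)$ for every $m$.

(ii) If (\ref{lin}) holds with $\kappa>0$, then $U_k-\kappa_k(z_k-x)$ is negligible, where $z_k$ and $\kappa_k>0$ are defined by $P_k'(z_k)=0$ and $\kappa_k^2-2\nu_k\kappa_k=P_k''$.
\end{lem}

\begin{proof}
The function $\Phi$ has no minimum point in $I$, so $W_k'$ is locally exponentially small by Lemma \ref{lem2}. By (\ref{sys}), every derivative of $Z$, $W$ or $F$ is a polynomial in $\nu^{-1},Z,W,W',F,F',F''$ with smooth coefficients. By Theorem \ref{thm1} it is therefore locally bounded by a power of $\nu_k^{-1}$. All derivatives of $W'$ and $F'''$ contain the factor $W'$, so $W_k'$ and $F_k'''$ are negligible. Taylor expansion at a fixed point gives $\bar W_k$ and $P_k$. Finally $P_k\to\frac12V^2$, because $F_k\to\frac12V^2$ in distributions.

(i) By reflection assume $V>0$. The functions $\sqrt{Q_k}$ are bounded in every $C^m_{loc}$, and $h=Z_k-\sqrt{Q_k}$ satisfies
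\[
 2\nu_kh'+\big(2\sqrt{Q_k}+h\big)h=-2\nu_k\big(\sqrt{Q_k}\big)'.
\]
Suppose that the derivatives of $h$ of order less than $m$ are locally $O(\nu_k)$. Then $y=h^{(m)}$ satisfies $2\nu_ky'+gy=O(\nu_k)$, where $g=Z_k+\sqrt{Q_k}$ if $m=0$ and $g=2Z_k$ if $m\ge1$. On a compact interval $[\alpha,\beta]$ we have $g\ge\gamma$ for large $k$, and hence
\[
 |y(x)|\le|y(\alpha)|e^{-\gamma(x-\alpha)/(2\nu_k)}+C\nu_k.
\]
Since $y(\alpha)$ is bounded by a power of $\nu_k^{-1}$, $y=O(\nu_k)$ locally in $(\alpha,\beta]$. Induction on $m$ proves (i).

(ii) By the choice of $\kappa_k$ and $z_k$, $\epsilon_k:=P_k-F^{\kappa_k,z_k}$ is a constant. Put
\[
 Z_k^*=\frac{\kappa_k(z_k-x)}{1-x^2},\qquad h=Z_k-Z_k^*,\qquad E_k(x)=\exp\Big(\frac1{2\nu_k}\int_z^x(Z_k+Z_k^*)\Big).
\]
Subtracting the two Riccati equations gives
\begin{equation}\label{Eh}
 \nu_k(E_kh)'=E_k\,\frac{\epsilon_k+(F_k-P_k)}{(1-x^2)^2}.
\end{equation}
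Normalize $\Phi(z)=0$. Then $\nu_k\ln E_k\to\Phi$ locally uniformly, and $\Phi$ is strictly increasing on $(a,z]$ and strictly decreasing on $[z,b)$. Take $\alpha<z<\beta$ in $I$. The values $E_k(\alpha)$ and $E_k(\beta)$ are exponentially small, while $\int_\alpha^\beta E_k\ge e^{-o(1)/\nu_k}$. Integrating (\ref{Eh}) over $(\alpha,\beta)$ therefore shows that $\epsilon_k=O(e^{-\gamma/\nu_k})$.

Now let $\alpha<\alpha'\le x\le z$. Then $E_k(\alpha)/E_k(x)\le e^{-\gamma/\nu_k}$, and $E_k(s)/E_k(x)\le e^{o(1)/\nu_k}$ for $\alpha\le s\le x$. Integrating (\ref{Eh}) over $(\alpha,x)$, we find that $h$ is exponentially small on $[\alpha',z]$. For $x\ge z$ we integrate over $(x,\beta)$ instead. Each differentiation of the equation for $h$ costs only a power of $\nu_k^{-1}$, so $h$ is negligible.
\end{proof}

\section{Proofs of Theorem \ref{thm2}(i) and Theorem \ref{thm4}}\label{sec3}

\noindent\emph{Proof of Theorem \ref{thm2} started}:
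We prove part (i). By Theorem \ref{thm1} and Helly's theorem, along a subsequence, $W_k$ converges pointwise to a monotone function $\Gamma$, and $F_k$ converges in $C^1_{loc}$ to some $F_*\in C^{1,1}_{loc}(I)$. By (\ref{pos}) and (\ref{sys}),
\begin{equation}\label{lim}
 F_*\ge0,\qquad (1-x^2)F_*'''=-(\Gamma^2)'\quad\text{as measures}.
\end{equation}

\emph{The zero set $\mathcal Z$ of $F_*$ in $I$ is connected.} Since $\Gamma$ is monotone, there is a point of $\bar I$ to the left of which $\Gamma^2$ is nonincreasing and to the right of which it is nondecreasing. So $F_*''$ is first nondecreasing and then nonincreasing. Suppose that $z_1<z_2$ lie in $\mathcal Z$ and $F_*\not\equiv0$ between them. Then $F_*'(z_1)=F_*'(z_2)=0$, and $F_*'(s_1)>0>F_*'(s_2)$ for some $z_1<s_1<s_2<z_2$. Thus $F_*''$ is positive, negative and positive on three successive sets of positive measure, which is impossible.

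Apply Lemma \ref{lem1}(iii) on each of the at most two components of $I\setminus\mathcal Z$. By Lemma \ref{lem1}(i), for every $\epsilon>0$, each point of $\mathcal Z$ has a neighborhood on which $|U_k|\le\epsilon$ for large $k$. So a subsequence of $U_k$ converges to a function $V$ with $V^2=2F_*$. In each component of $I\setminus\mathcal Z$, $V$ changes sign at most once, from negative to positive, and away from these sign changes the convergence is locally uniform. The local bounds give convergence of $(U_k,W_k)$ in $L^2_{loc}$. By Lemma \ref{lem2},
\begin{equation}\label{supp}
 \Gamma'\ \text{is supported in the set where $\Phi$ attains its infimum over $I$.}
\end{equation}

\textbf{Case 1}: $\mathcal Z=\emptyset$. Here $V=\sgn(x-\xi)\sqrt{2F_*}$ for some $\xi\in\bar I$, and $\xi$ is the only possible minimum point of $\Phi$. By (\ref{supp}) and (\ref{lim}), $(V,\Gamma)$ is a simple profile.

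\textbf{Case 2}: $\mathcal Z=\{z\}$. There are $a\le\xi_1\le z\le\xi_2\le b$ such that $V$ has the signs $-,+,-,+$ on $(a,\xi_1)$, $(\xi_1,z)$, $(z,\xi_2)$, $(\xi_2,b)$. If $\xi_1=z$ or $\xi_2=z$, we conclude as in Case 1. Otherwise, by (\ref{supp}), $\Gamma$ is a monotone step function which can jump only at $\xi_1$ and $\xi_2$. On $(\xi_1,\xi_2)$, $F_*$ is a nonzero quadratic with a double zero at $z$, and (\ref{lim}) gives (\ref{double}). The increment of $\Phi$ from $\xi_1$ to $\xi_2$ is $\kappa D$, so (\ref{supp}) gives (\ref{rule}). Thus $(V,\Gamma)$ is a double profile.

\textbf{Case 3}: $\mathcal Z=I$. Then $V=0$ and $\Gamma^2$ is constant almost everywhere. Being monotone, $\Gamma$ has at most one jump, and the profile is simple with $P=0$.

\textbf{Case 4}: $\mathcal Z\ne I$ is an interval of positive length. By reflection assume $\xi:=\inf\mathcal Z>a$. On $(a,\xi)$ we have $V=\sgn(x-\xi')\sqrt{2F_*}$ with $\xi'\in[a,\xi]$. By (\ref{supp}), $\Gamma$ is constant just to the left of $\xi$. There $F_*$ is a nonzero quadratic with a double zero at $\xi$. So $F_*''(\xi-)>0=F_*''(\xi+)$, and (\ref{lim}) gives
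\[
 \Gamma^2(\xi+)>\Gamma^2(\xi-).
\]
By (\ref{supp}), $\xi$ minimizes $\Phi$. This forces $\xi'=\xi$, and then $\Gamma$ is constant on $(a,\xi)$. The same inequality and the monotonicity of $\Gamma$ show that on $(\xi,b)$, $\Gamma$ has one sign and $\Gamma^2$ is nondecreasing. So $F_*''\le0$ there. As $F_*(\xi)=F_*'(\xi)=0$ and $F_*\ge0$, it follows that $F_*=0$ and $\Gamma$ is constant on $(\xi,b)$. The profile is simple.

Away from the layer points, the monotone functions $W_k$ converge locally uniformly. The $C^m_{loc}$ convergence follows from Lemma \ref{lem3}, applied on subintervals, and (\ref{up}).
\qed

\medskip
\noindent\emph{Proof of Theorem \ref{thm4}}:
(i) Either $V$ has no zero, or (\ref{lin}) holds with $\kappa>0$. In both cases a profile equal to $(V,\Gamma)$ has no layer point. By Theorem \ref{thm2}(i), applied to arbitrary subsequences, $(U_k,W_k)\to(V,\Gamma)$ locally uniformly. Hence
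\[
 d_k:=\nu_k+\|U_k-V\|_{L^2(J)}+\|W_k-\Gamma\|_{L^2(J)}\to0,
\]
and Lemma \ref{lem3} applies. Clearly $|\bar W_k-\Gamma|\le Cd_k$. By the first line of (\ref{sys}), $|\int(F_k-\frac12V^2)\varphi|\le C_\varphi d_k$ for $\varphi\in C_c^\infty(J)$, so the coefficients of $P_k-\frac12V^2$ are $O(d_k)$. In case (\ref{lin}) this gives $|\kappa_k-\kappa|+|z_k-z|\le Cd_k$. By Lemma \ref{lem3}, $(U_k,W_k,F_k)=(V,\Gamma,\frac12V^2)+O(d_k)$ in every $C^m(K)$. The estimate follows from (\ref{up}).

(ii) Now (\ref{lin}) holds with $\kappa\le0$. Put $Z^*=|\kappa|(x-z)/(1-x^2)$, and let $h$ solve
\begin{equation}\label{heq}
 2\nu h'+2Z^*h+h^2=\frac{2\nu}{(1-x^2)^2},\qquad h(z)=0.
\end{equation}
By (\ref{exact}), $U=V+(1-x^2)h$, $W=\Gamma$, $F=F^{\kappa,z}+\nu$ solve (\ref{sys}). Let $z\le x\le\beta<1$. Since $h'>0$ at any zero of $h$, we have $h\ge0$. Then (\ref{heq}) gives $h\le C\min\{\sqrt\nu,\,x-z\}$. In particular $h$ exists on $[z,1)$. The function $g=|\kappa|(x-z)h$ satisfies $g(z)=0$ and
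\[
 \nu g'\le|\kappa|(x-z)(C\nu-g),
\]
so $g\le C\nu$. Hence $|h'|\le C$ by (\ref{heq}). The same bounds on $|h|$ and $|h'|$ hold to the left of $z$ by reflection. So $U\to V$ locally uniformly and $U'$ is locally bounded, which gives $u_\nu\rightharpoonup v$ in $L^2_{loc}$. However, $U'(z)-V'(z)=1/(1-z^2)$ for every $\nu$.
\qed

\section{Simple profiles}\label{sec4}

As in \cite{Serrin}, we integrate the last line of (\ref{sys}) and look for a fixed point. For $z\in I$ and $h\in L^1(I)$ define
\[
 \mathcal L_zh(x)=-\int_z^x\frac{(x-s)(1-xs)}{(1-s^2)^2}\,h(s)\,ds,\qquad x\in\bar I.
\]
Differentiation gives, in the sense of distributions,
\begin{equation}\label{L1}
 (\mathcal L_zh)''=-\frac{h}{1-x^2}+\int_z^x\frac{2sh(s)}{(1-s^2)^2}\,ds,\qquad (1-x^2)(\mathcal L_zh)'''=-h'.
\end{equation}
If $s$ lies between $z$ and $x$ and $|s|>|z|$, then $|x-s|\le1-s^2$ and $0\le1-xs\le1-s^2$. So the kernel is bounded, even when $I=(-1,1)$, and
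\begin{equation}\label{L2}
 \|\mathcal L_zh\|_{C(\bar I)}\le C(z)\|h\|_{L^1(I)},
\end{equation}
with $C(z)$ locally bounded in $z$.

\medskip
\noindent\emph{Proof of Theorem \ref{thm3}}:
All constants are uniform for $c\in\mathcal K$. Fix $\delta>0$ with $F_*\ge2\delta$ on $\bar I$ for all $c\in\mathcal K$, and let $\mathcal B$ be the closed ball of radius $\delta$ about $0$ in $C(\bar I)$.

\emph{Step 1: the map.} For $g\in\mathcal B$ put $F=F_*+g$, so that $Q\ge\lambda^2:=2\delta$. Let $Z$ solve $2\nu Z'+Z^2=Q$ with $Z(\xi)=0$. It has the sign of $x-\xi$ and satisfies $2\nu|Z|\le|\int_\xi^xQ|$, so it exists on $I$. Put
\[
 \Psi=\frac1\nu\int_\xi^xZ\ge0,\qquad \rho=\frac{e^{-\Psi}}{\int_Ie^{-\Psi}},\qquad W=\Gamma_-+(\Gamma_+-\Gamma_-)\int_a^x\rho,\qquad \mathcal Mg=\mathcal L_\xi(W^2-\Gamma^2).
\]
Then (\ref{ric}) holds. Since $(1-x^2)F_*'''=-(\Gamma^2)'$, (\ref{L1}) shows that a fixed point of $\mathcal M$ gives a solution of (\ref{sys}). It is smooth by bootstrapping.

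By Lemma \ref{lem1}(ii), and since $|Z|\le C$ near $\xi$ by Lemma \ref{lem1}(i),
\begin{equation}\label{rho}
 e^{-\Psi}\le4e^{-\lambda|x-\xi|/\nu},\qquad \int_Ie^{-\Psi}\ge\nu/C.
\end{equation}
Hence $\|W-\Gamma\|_{L^1}\le C\int_I|x-\xi|\rho\le C\nu$, and $\|\mathcal Mg\|_\infty\le C\nu$ by (\ref{L2}).

\emph{Step 2: contraction.} Let $\tilde g\in\mathcal B$, mark the corresponding objects by a tilde, and put $\tau=1+\|g-\tilde g\|_\infty/\delta$. Then
\[
 2\nu(\tau Z)'+(\tau Z)^2\ge\tau Q\ge\tilde Q,
\]
and the same holds with the roles of $g$ and $\tilde g$ exchanged. Comparison on both sides of $\xi$ gives
\begin{equation}\label{ratio}
 \tau^{-1}|Z|\le|\tilde Z|\le\tau|Z|.
\end{equation}
So $|\Psi-\tilde\Psi|\le(\tau-1)\psi$, where $\psi=\min\{\Psi,\tilde\Psi\}$, and by (\ref{rho})
\begin{equation}\label{diff}
 |e^{-\Psi}-e^{-\tilde\Psi}|\le(\tau-1)\psi e^{-\psi}\le2(\tau-1)e^{-\lambda|x-\xi|/(2\nu)}.
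\end{equation}
Thus $|\rho-\tilde\rho|\le C(\tau-1)\nu^{-1}e^{-\lambda|x-\xi|/(2\nu)}$. Since $\rho-\tilde\rho$ has integral zero,
\[
 \|\mathcal Mg-\mathcal M\tilde g\|_\infty\le C\|W-\tilde W\|_{L^1}\le C\int_I|x-\xi|\,|\rho-\tilde\rho|\le C\nu\|g-\tilde g\|_\infty.
\]
For $\nu\le\nu_0$, $\mathcal M$ is therefore a contraction of $\mathcal B$, and its fixed point satisfies $\|g\|_\infty\le C\nu$. Since $\mathcal M$ depends continuously on $(c,\nu)$, so does the fixed point. Equations (\ref{sys}) then give continuity in $C^m_{loc}$.

\emph{Step 3: the estimates.} Let $\lambda_0=\sqrt{2F_*(\xi)}/(1-\xi^2)$, so that $2\nu T'=\lambda_0(1-T^2)$. For $\tilde U=\sqrt{2F_*}\,T$ we have, uniformly on $\bar I$,
\[
 \nu(1-x^2)\tilde U'+2\nu x\tilde U+\tfrac12\tilde U^2=F_*+O(\nu)+O\big(|x-\xi|(1-T^2)\big)=F_*+O(\nu).
\]
So $\tilde U$ corresponds to some $\tilde g=O(\nu)$, and (\ref{ratio}) gives $U=(1+O(\nu))\tilde U$. This is the first half of (\ref{est1}).

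In a fixed neighborhood of $\xi$ it follows that $Z=(1+O(\nu+|x-\xi|))\lambda_0T$. Hence $\Psi=(1+O(\nu+|x-\xi|))\Psi_0$ there, where $e^{-\Psi_0}=1-T^2$. Arguing as in (\ref{diff}), and using (\ref{rho}) outside the neighborhood, we obtain $\|e^{-\Psi}-(1-T^2)\|_{L^1(I)}\le C\nu^2$. Therefore $\|\rho-\frac12T'\|_{L^1(I)}\le C\nu$, which gives the second half of (\ref{est1}).

By compactness and continuity, it suffices to prove (\ref{est2}) along sequences $c_k\to c$, $\nu_k\to0^+$. By (\ref{est1}), Lemma \ref{lem3}(i) applies on $(a,\xi)$ and on $(\xi,b)$. By (\ref{est1}) and $\|g\|_\infty\le C\nu_k$, the quadratics $P_k$ and constants $\bar W_k$ of that lemma differ by $O(\nu_k)$ from the corresponding pieces of $F_*$ and $\Gamma$ for the parameter $c_k$. Now (\ref{est2}) follows from (\ref{up}).
\qed

\medskip
\noindent\emph{Proof of Theorem \ref{thm2} continued}:
Call a pair $(V,\Gamma)$ \emph{attained} if its distance, in a metric for $L^2_{loc}(I)$, to the set of solutions of (\ref{sys}) tends to zero as $\nu\to0^+$. By the triangle inequality the set of attained pairs is closed. The same is true if only solutions with $W=0$ are used.

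By Theorem \ref{thm3}, the profiles with $c\in\mathcal O$ are attained, with $W=0$ if $\Gamma_\pm=0$. Every simple profile is a limit of these. Indeed, replace $P$ by $P+\epsilon$, and if there is no layer point take $\Gamma_\pm=\Gamma$ and let $\xi$ tend to $a$ or $b$. This proves (ii) for simple profiles.
\qed

\section{Double profiles}\label{sec5}

Here $U$ has to pass at $z$ from the attracting branch $\sqrt{2F}$ of the Riccati equation to the repelling branch $-\sqrt{2F}$. Such solutions are canards in the sense of \cite{BCDD}, and they require a fine adjustment of $F$. We make this adjustment by subtracting a principal Neumann eigenvalue.

\medskip
\noindent\emph{Proof of Theorem \ref{thm2} completed}:
Let $(V,\Gamma)$ be a double profile. We show that it is attained.

\emph{Step 1: reductions.} We may assume $\Gamma_1\le\Gamma_0\le\Gamma_2$. Since the set of attained pairs is closed, we may also perturb the profile. Increasing $\kappa$, we arrange that $F_*\ge\gamma(x-z)^2$ on $\bar I$. If $\xi_1=a$, we move $\xi_1$ slightly into $I$. This keeps $F_*$ and decreases $D$, so it preserves (\ref{rule}). We treat $\xi_2=b$ in the same way. If $D=0$ and $\Gamma$ has exactly one jump, we add a small second jump. Two cases remain, both with $\xi_1,\xi_2\in I$:
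\[
 \text{(A)}\ \ \Gamma\text{ is constant or }D\ne0;\qquad\qquad \text{(B)}\ \ D=0\text{ and }\Gamma_1<\Gamma_0<\Gamma_2.
\]

\emph{Step 2: the setting.} For small $\delta>0$ let
\[
 \mathcal C=\big\{W: W\text{ is nondecreasing on }I,\ \Gamma_1\le W\le\Gamma_2,\ \|W-\Gamma\|_{L^1(I)}\le\delta\big\},
\]
a compact convex subset of $L^1(I)$. Let $Y=[\xi_2-d,\xi_2+d]$, where $d=0$ in case (A) and $d=\delta/(2(\Gamma_2-\Gamma_0))$ in case (B). For $y\in Y$, let $\Gamma^y$ be $\Gamma$ with $\xi_2$ replaced by $y$. Then $\|\Gamma^y-\Gamma\|_{L^1}\le\delta/2$. Define
\[
 F[W]=\tfrac12\kappa^2(x-z)^2+\mathcal L_z(W^2-\Gamma_0^2).
\]
By (\ref{L1}), $F[\Gamma]=F_*$.

As $\delta\to0$, the elements of $\mathcal C$ tend to $\Gamma_0$ uniformly near $z$, by monotonicity. By (\ref{L2}) and (\ref{L1}), $F[W]\to F_*$ uniformly on $\bar I$, and $F[W]''\to\kappa^2$ uniformly near $z$. So for small $\delta$, $F[W]$ has a unique minimum point $z_W$ on $\bar I$, which is close to $z$. Define $\Phi_{W,y}$ by
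\[
 \Phi_{W,y}(\xi_1)=0,\qquad \Phi_{W,y}'=\pm\frac{\sqrt{2(F[W]-F[W](z_W))}}{1-x^2},
\]
with the signs $-,+,-,+$ on the four intervals into which $\xi_1<z_W<y$ divide $I$. As $\delta\to0$, these functions tend locally uniformly to $\Phi=\int_{\xi_1}^xV/(1-s^2)\,ds$, uniformly in $(W,y)\in\mathcal C\times Y$. We have $\Phi(\xi_2)=\kappa D$ and $\Phi(z)>\max\{0,\kappa D\}$. So we can fix $\delta$ such that on $\mathcal C\times Y$
\begin{equation}\label{wells}
 \Phi_{W,y}(z)>\max\{0,\Phi_{W,y}(y)\},\qquad\text{and}\qquad D\,\Phi_{W,y}(y)>0\ \text{ if }D\ne0.
\end{equation}

\emph{Step 3: the Riccati equation.} For $(W,y)\in\mathcal C\times Y$, let $\mu$ be the first eigenvalue of
\[
 -2\nu^2(1-x^2)^2w''+F[W]w=\mu w\ \text{ in }(\xi_1,y),\qquad w'(\xi_1)=w'(y)=0,
\]
and let $w>0$ be the eigenfunction with $w(\xi_1)=1$. Extend $w$ to $I$ by the differential equation. We have
\[
 \mu=\min_{0\ne\varphi\in H^1(\xi_1,y)}\frac{\int\big(2\nu^2(\varphi')^2+(1-x^2)^{-2}F[W]\varphi^2\big)}{\int(1-x^2)^{-2}\varphi^2}.
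\]
So $\mu$ is continuous in $(W,y)$ and $\mu\ge F[W](z_W)$. The functions $F[W]$ are equicontinuous, so test functions concentrated near $z_W$ show that $\mu\to F[W](z_W)$ as $\nu\to0$, uniformly on $\mathcal C\times Y$.

For small $\nu$ we thus have $F[W]>\mu$ on $I\setminus(\xi_1,y)$. So $w$ is positive on $I$, decreasing on $(a,\xi_1)$ and increasing on $(y,b)$. The function $Z=2\nu w'/w$ satisfies
\begin{equation}\label{Zw}
 2\nu Z'+Z^2=\frac{2(F[W]-\mu)}{(1-x^2)^2}\ \text{ on }I,\qquad Z(\xi_1)=Z(y)=0.
\end{equation}
Since $w$ solves an initial value problem at $\xi_1$, and $w^{-2}$ attains its maximum in $[\xi_1,y]$, the function $w^{-2}\in L^1(I)$ depends continuously on $(W,y)$. If $W'$ is a constant multiple of $w^{-2}$, then $\nu W''+ZW'=0$. In that case $U=(1-x^2)Z$, $W$ and $F=F[W]-\mu$ solve (\ref{sys}), and they are smooth by bootstrapping.

Put $m_1=\int_a^zw^{-2}$ and $m_2=\int_z^bw^{-2}$.

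\medskip
\noindent\textbf{Claim}: Let $\nu_k\to0^+$ and $(W_k,y_k)\to(W,y)$ in $\mathcal C\times Y$. Then $Z_k\to\Phi_{W,y}'$ in $L^2_{loc}(I)$. The probability densities $w_k^{-2}/m_1$ on $(a,z)$ and $w_k^{-2}/m_2$ on $(z,b)$ concentrate at $\xi_1$ and at $y$ respectively, and
\begin{equation}\label{mass}
 \nu_k\ln(m_1/m_2)\to\Phi_{W,y}(y).
\end{equation}

\noindent\emph{Proof of the Claim}: By (\ref{Zw}) and Lemma \ref{lem1}(i), $Z_k$ is locally bounded. Lemma \ref{lem1}(iii) on $(a,z_W)$ and $(z_W,b)$ gives the first assertion. Hence $w_k^{-2}=\exp(-(\Phi_{W,y}+o(1))/\nu_k)$ locally uniformly. By (\ref{wells}), $\xi_1$ is the only minimum point of $\Phi_{W,y}$ on $(a,z]$, and $y$ is the only one on $[z,b)$. Near $a$ and $b$, $w_k^{-2}$ is bounded by its value at a fixed interior point, by monotonicity. So $\nu_k\ln m_1\to0$ and $\nu_k\ln m_2\to-\Phi_{W,y}(y)$, and the two densities are exponentially small outside any neighborhoods of $\xi_1$ and $y$. The claim is proved.

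\medskip
\emph{Step 4: case (A).} Here $y=\xi_2$. Define
\[
 \tilde W(x)=\Gamma_1+\frac{\Gamma_2-\Gamma_1}{m_1+m_2}\int_a^xw^{-2}.
\]
If $\Gamma$ is constant, $\tilde W=\Gamma$. If $D>0$, then $\Gamma_2=\Gamma_0$ by (\ref{rule}), and $m_2/m_1\to0$ by (\ref{mass}) and (\ref{wells}). If $D<0$, then $\Gamma_1=\Gamma_0$ and $m_1/m_2\to0$. In all cases the Claim and the compactness of $\mathcal C$ show that $\tilde W\to\Gamma$ in $L^1$ as $\nu\to0$, uniformly on $\mathcal C$. So for small $\nu$ the continuous map $W\mapsto\tilde W$ sends $\mathcal C$ into itself, and it has a fixed point by Schauder's theorem. The fixed points give solutions of (\ref{sys}), which converge to $(V,\Gamma)$ by the Claim. They have no swirl if $\Gamma\equiv0$.

\emph{Step 5: case (B).} Now the position $y$ is used to divide the swirl between the layers. Define
\[
 \tilde W(x)=\Gamma_0+\frac{\Gamma_0-\Gamma_1}{m_1}\int_z^xw^{-2}\ \ (x\le z),\qquad
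 \tilde W(x)=\Gamma_0+\frac{\Gamma_2-\Gamma_0}{m_2}\int_z^xw^{-2}\ \ (x\ge z),
\]
and let $\tilde y$ be the point of $Y$ nearest to $y+\ell$, where
\[
 \ell=\ln\frac{(\Gamma_2-\Gamma_0)\,m_1}{(\Gamma_0-\Gamma_1)\,m_2}.
\]
By the Claim, $\|\tilde W-\Gamma^y\|_{L^1}\to0$ as $\nu\to0$, uniformly on $\mathcal C\times Y$. So for small $\nu$, $(W,y)\mapsto(\tilde W,\tilde y)$ is a continuous map of $\mathcal C\times Y$ into itself. Let $(W_\nu,y_\nu)$ be a fixed point.

Let $(W,y)$ be a limit of these fixed points along a sequence $\nu\to0$. Then $W=\Gamma^y$, so $F[W]=\frac12\kappa^2(x-z)^2$ on $[\xi_1,y]$. Since $D=0$,
\[
 \Phi_{W,y}(y)=\kappa\int_{\xi_1}^y\frac{z-x}{1-x^2}\,dx=\kappa\int_{\xi_2}^y\frac{z-x}{1-x^2}\,dx.
\]
If $y>\xi_2$, this is negative. Then $\ell\to-\infty$ by (\ref{mass}), and $y_\nu=\tilde y_\nu=\xi_2-d$ eventually, a contradiction. In the same way $y<\xi_2$ is impossible. Hence $y_\nu\to\xi_2$ and $W_\nu\to\Gamma$.

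For small $\nu$, $y_\nu$ is therefore interior to $Y$, and $\tilde y_\nu=y_\nu$ forces $\ell=0$. So $W_\nu'$ is the same multiple of $w^{-2}$ on both sides of $z$. We obtain solutions of (\ref{sys}), and they converge to $(V,\Gamma)$ by the Claim. Theorem \ref{thm2} is proved.
\qed

\section{Proof of Theorem \ref{thm5}}\label{sec6}

We prescribe a rapid oscillation of $u_r$ on the circle through which the flow enters $A$, and show that it is carried along the streamlines without being damped. We use the following local form of the renormalization property of DiPerna and Lions \cite[Section II]{DL}. If $\bu\in W^{1,4}_{loc}$, and $y$ and $R=\dive(y\bu)$ are locally bounded, then for every integer $j\ge2$
\begin{equation}\label{ren}
 \dive(y^j\bu)=jy^{j-1}R-(j-1)y^j\dive\bu
\end{equation}
in the sense of distributions.

Let $\bv$ be the tangential part of $v$. By reflection assume $v_\theta>0$. Extend $\bv$ from $\bar\Omega$ to a smooth tangential field on $\bar A$ with $v_\theta>0$. (If $v$ is axisymmetric, we keep $\bv$ as it is on $\bar A$.) Put $f_0=-\dive\bv$ and $\omega_0=\curl\bv$. The function
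\[
 t=\ln\frac{\tan(\theta/2)}{\tan(\theta_1/2)}\ge0
\]
is harmonic on $A$, and $\bv\cdot\nabla t\ge2\beta$ for some $\beta>0$. For a positive integer $\Lambda$ put $\|y\|_\Lambda=\|e^{-\Lambda t}y\|_{L^\infty(A)}$. We will choose first $\Lambda$ large, then $\delta>0$ small, and then $\nu\le\min\{\delta,\Lambda^{-2}\}$. The constants $C$ do not depend on these choices or on the integer $n$ below.

\medskip
\emph{Step 1: a right inverse of divergence and curl.} In the conformal coordinate $\zeta=\zeta_1+i\zeta_2=e^{t+i\phi}$ the metric is $\varrho^2|d\zeta|^2$. Given $\sigma,\eta\in L^\infty(A)$, let $G$ be the vector field dual to the form $G_1d\zeta_1+G_2d\zeta_2$, where
\[
 (G_1-iG_2)(\zeta)=-\frac1{2\pi}\int_A\Big(\frac{\zeta}{\zeta'}\Big)^{\Lambda}\,\frac{\big(\varrho^2(\sigma+i\eta)\big)(\zeta')}{\zeta-\zeta'}\,d\zeta_1'\,d\zeta_2'.
\]
Then $2\partial_{\bar\zeta}(G_1-iG_2)=-\varrho^2(\sigma+i\eta)$ in $A$. Since $|\zeta|^\Lambda=e^{\Lambda t}$, we obtain
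\begin{equation}\label{G}
 \dive G=-\sigma,\qquad \curl G=\eta,\qquad \|G\|_\Lambda\le C\big(\|\sigma\|_\Lambda+\|\eta\|_\Lambda\big).
\end{equation}
By the Calder\'on-Zygmund inequality, the linear map $(\sigma,\eta)\mapsto G$ is bounded from $L^4(A)$ to $W^{1,4}(A)$. So it takes weak-$*$ convergent sequences in $L^\infty$ to uniformly convergent ones.

Fix a smooth function $\chi(\phi)$, supported in $(-\pi,\pi)$ and equal to $1$ for $|\phi|\le\phi_0$. A bounded divergence free field $X$ on $A$ can be written on $A\cap\{|\phi|<\pi\}$ as $\nabla^\perp\psi$, with $\psi$ Lipschitz and $\psi(\theta_1,0)=0$. Put $H[X]=\chi\psi$. Integrating first along $\{\theta=\theta_1\}$ and then along a meridian, we get
\begin{equation}\label{H}
 \|H[X]\|_\Lambda\le C\|X\|_\Lambda,\qquad\text{and}\qquad \nabla^\perp H[X]=X\ \text{ on }\Omega.
\end{equation}
The map $H$ also turns weak-$*$ convergence into uniform convergence.

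\medskip
\emph{Step 2: construction of solutions.} Let $\mathcal C=\{(\sigma,\eta)\in C(\bar A)^2:\|\sigma\|_\Lambda+\|\eta\|_\Lambda\le2\delta\}$. We take $\delta=\delta(\Lambda)$ so small that on $\mathcal C$ the field $\bu=\bv+G$ satisfies
\[
 |\bu|+|\dive\bu|\le C,\qquad \bu\cdot\nabla t\ge\beta.
\]
Let $Ly=\dive(y\bu-\nu\nabla y)$. For large $\Lambda$ we have $Le^{\Lambda t}\ge\frac12\beta\Lambda e^{\Lambda t}$. Conjugating by $e^{\Lambda t}$ and using \cite[Theorems 9.1 and 9.15]{GT}, we see that the Dirichlet problem for $L$ is uniquely solvable in $W^{2,4}(A)$, and
\begin{equation}\label{mp}
 \|y\|_\Lambda\le\sup_{\partial A}|y|+C\Lambda^{-1}\|Ly\|_\Lambda.
\end{equation}

Fix an integer $n\ge1$. Given $(\sigma,\eta)\in\mathcal C$, first solve
\[
 L\tilde\eta=\nu\Delta\omega_0-\dive(\omega_0G)\ \text{ in }A,\qquad \tilde\eta=0\ \text{ on }\partial A.
\]
By (\ref{G}) the right side has norm at most $C\delta$, so $\|\tilde\eta\|_\Lambda\le C\delta/\Lambda$. Interior and boundary $W^{2,4}$ estimates on discs of radius $\nu$, on which the weight varies by a bounded factor, give $\nu\|\nabla\tilde\eta\|_\Lambda\le C\delta$. The field
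\[
 X=\tilde\eta\bu+\omega_0G-\nu\nabla(\omega_0+\tilde\eta)
\]
is divergence free and $\|X\|_\Lambda\le C\delta$. Next solve
\[
 L\tilde\sigma=\nu\Delta f_0-\dive(f_0G)+2\nu(f_0+\sigma)+2H[X]\ \text{ in }A,\qquad \tilde\sigma=\delta\cos n\phi\ \text{ on }\partial A.
\]
By (\ref{G})--(\ref{mp}), $\|\tilde\sigma\|_\Lambda+\|\tilde\eta\|_\Lambda\le\delta+C\delta/\Lambda\le2\delta$ for large $\Lambda$. The map $(\sigma,\eta)\mapsto(\tilde\sigma,\tilde\eta)$ has image bounded in $W^{2,4}$, and it is continuous by uniqueness for the linear problems. By Schauder's theorem it has a fixed point in $\mathcal C$.

For this fixed point put
\[
 f=f_0+\sigma,\qquad \omega=\omega_0+\eta,\qquad B=q+\tfrac12|\bv|^2+H[X].
\]
Since $v$ satisfies (\ref{sph}) with $\nu=0$ on $\Omega$, (\ref{G}), (\ref{H}) and the two equations above show that $(\bu,f,B)$ satisfies (\ref{sph}) on $\Omega$. By elliptic regularity we have a smooth solution of (\ref{NS}) on $\Omega$, with
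\begin{equation}\label{sol}
 u=v+G+\sigma e_r,\qquad p=q+\tfrac12|\bv|^2-\tfrac12|\bu|^2+H[X]+\nu f.
\end{equation}
If $v$ is axisymmetric, then $\omega_0=-\Gamma'=0$. So $\eta$, $X$ and $H[X]$ vanish, and (\ref{sol}) is a solution on all of $A$.

Each of the functions $y=\eta$ and $y=\sigma-\delta\cos n\phi$ vanishes on $\partial A$ and satisfies $|-\nu\Delta y+\bu\cdot\nabla y|\le C_n$, with $C_n$ independent of $\nu$. Comparison with the harmonic function $t$ gives, with a new $C_n$,
\begin{equation}\label{trace}
 |\eta|+|\sigma-\delta\cos n\phi|\le C_nt.
\end{equation}

\medskip
\emph{Step 3: the limit $\nu\to0$.} For fixed $n$, along a sequence $\nu\to0$, $(\sigma,\eta)$ converges weak-$*$ to some $(\sigma_n,\eta_n)$ satisfying (\ref{trace}). The field $\nu\nabla\eta$ is bounded and tends to zero in distributions. So $G$ and $H[X]$ converge uniformly to $G_n$ and $H_n=H[\eta_n\bu_n+\omega_0G_n]$, where $G_n$ corresponds to $(\sigma_n,\eta_n)$ and $\bu_n=\bv+G_n$. In the sense of distributions on $A$,
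\begin{equation}\label{tr}
 \dive(\eta_n\bu_n)=\omega_0\sigma_n-G_n\cdot\nabla\omega_0,\qquad \dive(\sigma_n\bu_n)=f_0\sigma_n-G_n\cdot\nabla f_0+2H_n.
\end{equation}

\medskip
\emph{Step 4: $G_n\to0$ and $H_n\to0$ uniformly as $n\to\infty$.} It suffices to show that every weak-$*$ limit point $(\sigma,\eta)$ of $(\sigma_n,\eta_n)$ is zero. Test (\ref{tr}) with smooth functions $\varphi$ on $\bar A$ which vanish near $\{\theta=\theta_2\}$. By (\ref{trace}), the only boundary term is the integral of $\delta\varphi\,u_{n,\theta}\cos n\phi$ over $\{\theta=\theta_1\}$. It tends to zero, since $\bu_n$ converges uniformly along the subsequence. Therefore $(\sigma,\eta)$ satisfies (\ref{tr}), and it does so across $\{\theta=\theta_1\}$ when $\sigma$, $\eta$ and the right sides are extended by zero and $\bu$ is extended in $W^{1,4}$.

Let $M=\|\sigma\|_\Lambda+\|\eta\|_\Lambda$. By (\ref{G}) and (\ref{H}), the right sides of (\ref{tr}) have $\|\cdot\|_\Lambda$ norm at most $CM$. Let $y=e^{-\Lambda t}\sigma$ or $y=e^{-\Lambda t}\eta$. For even $j$ and large $\Lambda$, (\ref{ren}) gives
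\[
 \dive(y^j\bu)\le j\Big(-\frac{\beta\Lambda}{2}\,y^j+CM|y|^{j-1}\Big).
\]
Test this with nonincreasing cutoff functions of $\theta$ which increase to the indicator of $\{\theta<\theta_2\}$. As $u_\theta>0$, the contribution of the left side is nonnegative. So $\Lambda\int_Ay^j\le CM\int_A|y|^{j-1}$. By H\"older's inequality, letting $j\to\infty$, we get $\|y\|_{L^\infty}\le CM/\Lambda$. Hence $M\le CM/\Lambda$, and $M=0$ if $\Lambda$ was chosen large enough.

\medskip
\emph{Step 5: the oscillation persists.} By (\ref{ren}), (\ref{tr}) and Step 4, $\dive(\sigma_n^2\bu_n)$ is bounded and
\[
 \dive(\sigma_n^2\bu_n)\ge-C\sigma_n^2-o(1)
\]
uniformly on $A$ as $n\to\infty$. Let $O\subset A$ be open and nonempty. Every streamline of $\bv$ crosses $A$ from $\theta_1$ to $\theta_2$. Choose a smooth $\varphi\ge0$, not identically zero, with $\bv\cdot\nabla\varphi=0$ and with support close to a streamline through $O$. We can do this so that $\operatorname{supp}\varphi\cap\{\theta'<\theta<\theta''\}\subset O$ for some $\theta_1<\theta'<\theta''<\theta_2$. Put
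\[
 E_n(\theta)=\sin\theta\int_{-\pi}^{\pi}\varphi\,\sigma_n^2\,u_{n,\theta}\,d\phi.
\]
We have $\bu_n\cdot\nabla\varphi=G_n\cdot\nabla\varphi=o(1)$, and $u_{n,\theta}$ is bounded below by a positive constant. So $E_n$ has a Lipschitz representative and $dE_n/d\theta\ge-CE_n-o(1)$. By (\ref{trace}),
\[
 E_n(\theta_1)\to\frac{\delta^2}{2}\sin\theta_1\int_{-\pi}^{\pi}(\varphi v_\theta)(\theta_1,\phi)\,d\phi>0.
\]
By Gronwall's inequality, $E_n\ge\gamma>0$ on $(\theta',\theta'')$ for large $n$. Hence
\begin{equation}\label{osc}
 \liminf_{n\to\infty}\int_O\sigma_n^2>0.
\end{equation}

\medskip
\emph{Step 6: a diagonal sequence.} Let $O_1,O_2,\dots$ be a base of nonempty open subsets of $A$. By Step 3 and the weak lower semicontinuity of the $L^2$ norm, for each $n$ there is $\nu_n\le1/n$ for which the fixed point of Step 2 satisfies
\[
 \|G-G_n\|_{L^\infty}+\|H[X]-H_n\|_{L^\infty}\le\frac1n,\qquad \int_{O_i}\sigma^2\ge\int_{O_i}\sigma_n^2-\frac1n\quad(i\le n).
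\]
Along this sequence $G$ and $H[X]$ tend to zero uniformly, by Step 4. The function $\sigma=-\dive G$ is bounded, so it tends to zero weakly in $L^2$. In view of (\ref{sol}) and (\ref{osc}), the theorem is proved.
\qed

\end{document}
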